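\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{M}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}^{1}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\id}{{\rm id}}

\begin{document}
\title[Thurston's iteration with infinite post-critical set]
{Thurston's iteration does not detect rational maps with infinite post-critical set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For post-critically finite and for sub-hyperbolic semi-rational branched coverings, Thurston's pull-back iteration decides whether a rational model exists. We show that in general this principle fails in both directions, already in degree two. There are quasiregular, geometrically finite, unobstructed coverings whose iteration is stationary but which have no rational model. There are also quadratic polynomials, with all cycles repelling, whose conjugate by a David homeomorphism has a divergent iteration. This bears on a problem posed by Milnor in 1992.
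\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F:\PP\to\PP$ is an orientation-preserving branched covering of degree $d\ge 2$. Its post-critical set $P_F$ is the closure of the union of the forward orbits of its critical values. We call $F$ geometrically finite if $P_F$ is infinite and has finitely many accumulation points. We call $F$ \emph{realizable} if $\phi F=R\psi$ for a rational map $R$ and orientation-preserving homeomorphisms $\phi,\psi$ which are isotopic rel $P_F$. In that case $F$ and $R$ are said to be equivalent.

When $P_F$ is finite and the orbifold is hyperbolic, Thurston proved that $F$ is realizable exactly when it has no Thurston obstruction \cite{DH}. Recall that an obstruction is a finite $F$-stable multi-curve $\{\gamma_i\}$ in $\PP\setminus P_F$ whose matrix has leading eigenvalue at least $1$. The $(i,j)$ entry is the sum of $1/\deg(F|_\gamma)$ over the components $\gamma$ of $F^{-1}(\gamma_j)$ homotopic to $\gamma_i$. The theorem extends to geometrically finite coverings which are holomorphic and attracting near the accumulation points of $P_F$. This is due to Cui, Jiang and Sullivan \cite{CJS}, with proofs by Cui and Tan \cite{CT} and by Zhang and Jiang \cite{ZJ}. Both \cite{DH} and \cite{ZJ} rest on the following procedure.

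\begin{definition}
A \emph{pull-back sequence} of $F$ consists of homeomorphisms $\psi_0=\id,\psi_1,\psi_2,\dots$ of $\PP$ such that every
$$R_n=\psi_{n-1}\circ F\circ\psi_n^{-1}$$
is rational. Such a sequence exists, and each $\psi_n$ is unique up to post-composition with a M\"obius map. We say that \emph{Thurston's iteration converges} for $F$ if, for some choice of these M\"obius maps, $R_n$ converges uniformly. Otherwise it \emph{diverges}.
\end{definition}

Zhang and Jiang ask how far Thurston's theorem can be carried when $P_F$ is infinite. Milnor \cite{Mi1} had asked the corresponding question about the iteration: when do $R_n$ and $\psi_n$ converge? In the setting of Thurston's theorem there are two implications.
\begin{itemize}
\item[(A)] If $\psi_n|_{P_F}$ converges uniformly to an injective map, then $F$ is realizable.
\item[(B)] If $F$ is realizable, then Thurston's iteration converges.
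\end{itemize}
The passage from bounded geometry to a fixed point in \cite{ZJ} is a version of (A). Rivera-Letelier \cite{RL} and Shen and Wang \cite{SW} proved convergence theorems for certain quasiregular coverings with infinite critical orbits. We prove that (A) and (B) are both false in general.

Write $f_c(z)=z^2+c$, let $\MM$ be the Mandelbrot set, and let $K_\phi(z)$ denote the dilatation of $\phi$ at $z$. A rational map is sub-hyperbolic if each of its critical orbits is finite or converges to an attracting cycle.

\begin{M}
{\rm (1)} Let $g$ be a sub-hyperbolic rational map. Suppose that it has a critical value $v$ whose orbit is infinite and converges to an attracting cycle of non-zero multiplier, and whose grand orbit contains no other critical value. Then arbitrarily close to $g$ in the uniform topology there is a quasiregular branched covering $F$, with $P_F=P_g$ and $F=g$ on this set, such that
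\begin{itemize}
\item $F$ has a pull-back sequence in which every $R_n$ equals $g$, and every $\psi_n$ is the identity on $P_F$ and on the Julia set of $g$;
\item $F$ has no Thurston obstruction;
\item $F$ is not realizable.
\end{itemize}

{\rm (2)} Let $\Theta:[1,\infty)\to(0,\infty)$ be any non-decreasing function. For a dense set of $c\in\partial\MM$, all cycles of $f_c$ in $\C$ are repelling, and there is a homeomorphism $\phi\in W^{1,2}_{\rm loc}(\C)$ such that
\begin{itemize}
\item $\phi$ is the identity outside a disk $B$, and is a $C^\infty$ diffeomorphism off one point;
\item $\int_B\Theta(K_\phi)\,dx\,dy<\infty$;
\item Thurston's iteration diverges for $F=\phi\circ f_c\circ\phi^{-1}$.
\end{itemize}
\end{M}

Part (1) applies to a generic hyperbolic rational map of any degree, and to every $f_c$ with $c\ne0$ in the main hyperbolic component. The coverings $F$ and $g$ produce the same rational maps and the same post-critical configurations. Hence no condition on these data characterizes realizability, even among unobstructed geometrically finite coverings. In part (2), the choice $\Theta(K)=e^K$ makes $\phi$ a David homeomorphism. We also obtain a necessary condition for the iteration to recover a quadratic polynomial from all of its conjugates (Proposition~\ref{necessary}).

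\begin{remark}
These results mark a limit of the pull-back method. They fall short of a characterization of rational maps with arbitrary post-critical set, and they do not give a necessary and sufficient condition in Milnor's problem.
\end{remark}

Unobstructed geometrically finite coverings that are not realizable were first found by Cui, Jiang and Sullivan \cite{CJS,CJ}. The idea of spoiling the dynamics near an accumulation point of $P_F$ is theirs. What is new in (1) is that this can be done without any effect on the iteration. The parameters in (2) come from the cascades of satellite bifurcations which Douady and Hubbard used to build Julia sets that are not locally connected; see \cite{Mi2,So}.

The two failures have opposite causes. In (1) we compose $g$ with powers of Dehn twists that lift through every iterate of $g$. The iteration does not register them, yet they stop curves from being carried into the attracting cycle. In (2) we move the $n$-th post-critical point along a tiny path whose $n$-th lift is long. The iteration is unaffected for $n$ steps and then jumps by a definite amount.

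In \S2 we construct the twists. In \S3 we compute the pull-back sequence and exclude obstructions, and in \S4 we show that the covering is not realizable. In \S5 we write down the iteration for quadratic polynomials. In \S6 we produce one jump, and in \S7 infinitely many.

\section{Twisting Ring Lemma}

In \S\S2--4, $g$ and $v$ are as in part (1), $d=\deg g$ and $P=P_g$. Let $a$ be a point of the cycle attracting $v$, with period $p$ and multiplier $\lambda$. Take a linearizing coordinate at $a$, so that $g^p(z)=\lambda z$. Near $a$, the set $P$ consists of $a$ and finitely many orbits of $z\mapsto\lambda z$. So if $U$ is a small round disk centered at $a$, then $U,g(U),\dots,g^{p-1}(U)$ are disjoint, $P\not\subset U$, and
\begin{equation}\label{local}
\text{for } z\in U,\qquad \lambda z\in P\iff z\in P .
\end{equation}

Pick a point $x_0\in U$ of the orbit of $v$, and put $x_j=\lambda^jx_0$. Perturbing a logarithmic spiral, we find an arc $e\subset U$ from $x_0$ to $x_1$ whose projection to $\C^*/\lambda^{\mathbb Z}$ is a simple closed curve containing only one point of the projection of $P\cap U\setminus\{a\}$. Let $D_0\subset U$ be a thin, smooth, closed disk neighborhood of $e$. For $j\ge0$ put $D_j=\lambda^jD_0$ and $C_j=\partial D_j$. If $D_0$ is thin enough, then
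\begin{equation}\label{chain}
D_j\cap P=\{x_j,x_{j+1}\},\qquad D_i\cap D_j=\emptyset\ \text{ if } |i-j|\ge2,\qquad \iota(C_j,C_{j+1})=2 .
\end{equation}
Here $\iota$ is the geometric intersection number in $\PP\setminus P$.

Let $A_0\subset D_0\setminus P$ be a closed collar of $C_0$, and put $A_j=\lambda^jA_0$. Set $N=(d!)^2$. Let $T_0$ be a smooth $N$-fold Dehn twist supported in the interior of $A_0$, and let $T_j$ be its conjugate by $z\mapsto\lambda^jz$. Define
$$
\beta=\begin{cases}T_j&\text{on }A_j,\quad j=0,3,6,\dots,\\ \id&\text{elsewhere.}\end{cases}
$$
These rings are disjoint and shrink to $a$, and all the $T_j$ have the same dilatation. So $\beta$ is a quasiconformal homeomorphism.

\begin{lemma}[Twisting Ring Lemma]\label{ring}
Every component of $g^{-n}(D_j)$ is a closed disk. There are homeomorphisms $\beta_0=\beta,\beta_1,\beta_2,\dots$ with
$$\beta_{n-1}\circ g=g\circ\beta_n ,$$
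such that $\beta_n$ is a power of a Dehn twist on each component of $g^{-n}(A_j)$, $j=0,3,6,\dots$, and is the identity elsewhere. In particular $\beta_n$ is the identity on $P$ and on the Julia set of $g$.
\end{lemma}

\begin{proof}
By (\ref{chain}), a critical value lying in $g^{-i}(D_j)$ is mapped by $g^i$ to $x_j$ or $x_{j+1}$. So it equals $v$, it is an interior point, and this happens for only two values of $i$. Each component of the preimage of a disk with at most one critical value is a disk, and it has degree one if there is no critical value. By induction, each component of $g^{-n}(D_j)$ is a disk whose degree over $D_j$ is a product of two integers not exceeding $d$. This degree divides $N$.

The components of $g^{-n}(A_j)$ are collars of these disks, and they cover $A_j$ with the same degrees. On a cover of degree $m$ dividing $N$, an $N$-fold twist lifts to an $N/m$-fold twist which is the identity near both boundary curves. Define $\beta_n$ by these lifts. It is a homeomorphism, since for fixed $n$ the components of $g^{-n}(A_j)$ shrink to the finite set $g^{-n}(a)$ as $j\to\infty$. Uniqueness of lifts gives $\beta_{n-1}g=g\beta_n$. Finally, $P$ and the Julia set are forward invariant and avoid the rings $A_j$, so they also avoid their preimages.
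\end{proof}

\section{A stationary pull-back sequence}

Put $F=\beta\circ g$. This map is quasiregular, has the same critical values as $g$, and agrees with $g$ on $P$. Hence $P_F=P$. By taking $U$ small we make $F$ as close to $g$ as we like.

\begin{lemma}\label{stationary}
The maps $\psi_n=\beta_n\circ\cdots\circ\beta_1$ form a pull-back sequence of $F$ with $R_n=g$ for all $n$. They are the identity on $P$ and on the Julia set of $g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ring},
$$\psi_{n-1}F=\beta_{n-1}\cdots\beta_1\beta_0\,g=g\,\beta_n\cdots\beta_1=g\,\psi_n .$$
The second assertion holds for each factor $\beta_i$.
\end{proof}

\begin{lemma}\label{unobstructed}
$F$ has no Thurston obstruction.
\end{lemma}

\begin{proof}
Let $\Gamma$ be an $F$-stable multi-curve. It is compact and avoids $a$, so there is a $k$ such that it avoids $D_j$ for all $j\ge k$. Let $\beta'$ be the product of those twists of $\beta$ with $j<k$, and put $F'=\beta'g$. The curves of $\Gamma$ have the same preimages, with the same degrees, under $F$ and under $F'$. So $\Gamma$ is $F'$-stable and has the same matrix for $F'$.

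Define $\beta'_n$ and $\psi'_n$ from $\beta'$ as before. The only points of $P$ whose orbits meet $D_0\cup\dots\cup D_{k-1}$ are finitely many points of the orbit of $v$, and each of these orbits meets this union finitely often. Hence for large $n$ the disks of $g^{-n}(D_j)$, $j<k$, contain no point of $P$. For such $n$ the map $\beta'_n$ is isotopic to the identity rel $P$. Thus
$$\psi'_{n-1}F'=g\,\psi'_n,\qquad \psi'_n=\beta'_n\psi'_{n-1}\simeq\psi'_{n-1}\ \text{ rel } P,$$
and $F'$ is equivalent to $g$.

An equivalence preserves stable multi-curves and their matrices. A rational map with infinite post-critical set and no rotation domain has no Thurston obstruction \cite[Theorem B.4]{Mc}. So $\Gamma$ is not an obstruction.
\end{proof}

\section{From hooked curves to non-realizability}

On $U$ we have $F^p(z)=\beta(\lambda z)$. Put $Z_j=\bigcup_{i\ge j}D_i$. We first show that the forward images of $C_j$ remain hooked on $x_j$.

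\begin{lemma}\label{hook}
Let $j$ be a positive multiple of $3$ and let $\gamma_n=F^{np}(C_j)$. Then for all $n\ge0$,
$$\gamma_n\subset Z_j\qquad\text{and}\qquad \iota(\gamma_n,C_{j-1})=2(2N)^n .$$
\end{lemma}

\begin{proof}
Each ring twisted by $\beta$ is contained in $Z_j$ or is disjoint from it. So $\beta(Z_j)=Z_j$, and $F^p(Z_j)=\beta(Z_{j+1})\subset Z_j$. This gives the first assertion.

Let $b_n=\iota(\gamma_n,C_{j-1})$, so that $b_0=2$. Since $P\not\subset U$, a disk which is free of $P$ and has its boundary in $U$ lies in $U$. The same is true of $\lambda U$. By the bigon criterion, intersection numbers of curves in $U$ or $\lambda U$ can be computed in $U\setminus P$ or $\lambda U\setminus P$. Hence (\ref{local}) gives $\iota(\lambda\gamma_n,C_j)=b_n$. Moreover $\lambda\gamma_n\subset Z_{j+1}$ is disjoint from $C_{j-1}$.

If $T$ is an $N$-fold twist about $C$, then for simple closed curves $x,y$,
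$$\big|\iota(Tx,y)-N\,\iota(x,C)\,\iota(C,y)\big|\le\iota(x,y);$$
see \cite[Proposition 3.4]{FM}, applied in a compact essential subsurface containing the three curves. All twists of $\beta$ other than $T_j$ fix $C_{j-1}$ pointwise. Therefore
$$b_{n+1}=\iota\big(T_j(\lambda\gamma_n),C_{j-1}\big)=N\,\iota(\lambda\gamma_n,C_j)\,\iota(C_j,C_{j-1})=2Nb_n .\qedhere$$
\end{proof}

A holomorphic germ cannot behave in this way, because up to homotopy it is a contraction.

\begin{lemma}\label{contract}
Let $S$ be a holomorphic germ fixing $b$, and let $Q$ be a closed set. Suppose that near $b$ the set $Q$ coincides with $S^{-1}(Q)$, and consists of $b$ and a finite non-empty family of infinite orbits converging to $b$. Then there are arbitrarily small closed disk neighborhoods $V$ of $b$, with $\partial V\cap Q=\emptyset$, and continuous maps $H:V\to V$ such that
\begin{itemize}
\item $H^n\to b$ uniformly on $V$;
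\item $H$ and $S$ are homotopic as maps $V\setminus Q\to\PP\setminus Q$.
\end{itemize}
\end{lemma}

\begin{proof}
No infinite orbit converges to a repelling fixed point. By a theorem of P\'erez-Marco \cite{PM}, none converges to an irrationally indifferent one. If $b$ is attracting, take $H=S$.

Otherwise the multiplier $\omega$ is a root of unity, and $S$ has infinite order. In a suitable coordinate centered at $b$,
$$S(z)=\omega z\big(1-z^m+O(z^{m+1})\big),\qquad \omega^m=1 .$$
Along an orbit converging to $0$, the quantity $z^{-m}$ increases by $m+o(1)$ at each step. So near $0$ the set $Q\setminus\{0\}$ lies in $\{|\arg z^m|<\pi/8\}$. Let $\rho\in[0,1]$ be a continuous function of $\arg z^m$, equal to $0$ when $|\arg z^m|\le\pi/4$ and to $1$ when $|\arg z^m|\ge\pi/3$. Put
$$H_t(z)=S(z)\big(1-2t\rho|z|^m\big),\qquad H=H_1 .$$
Since $\cos(\arg z^m)+2\rho\ge1/2$, we have $|H(z)|\le|z|(1-|z|^m/4)$ for small $z$. This gives the first property on small round disks.

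Where $\rho=0$ we have $H_t=S$. Where $\rho\ne0$ we have $|\arg H_t(z)^m|>\pi/8$ for small $z\neq0$, so that $H_t(z)\notin Q$. This gives the second property.
\end{proof}

\begin{lemma}\label{notrealizable}
$F$ is not realizable.
\end{lemma}

\begin{proof}
Suppose that $F$ is equivalent to a rational map $R$. Lifting the isotopy $p-1$ times, we get homeomorphisms $\phi,\psi$, isotopic rel $P$, with $\phi F^p=R^p\psi$. Put $S=R^p$, $Q=\phi(P)=\psi(P)$ and $b=\phi(a)$. By (\ref{local}), Lemma~\ref{contract} applies. Choose $V$ so small that some point of $Q$ lies outside it.

Then $\PP\setminus Q$ retracts onto $V\setminus Q$. So two loops in $V\setminus Q$ which are freely homotopic in $\PP\setminus Q$ are freely homotopic in $V\setminus Q$, and their images under $H$ are again freely homotopic.

Take a positive multiple $j$ of $3$ so large that $\phi(Z_j)\cup\psi(Z_j)\subset V$, and let $\gamma_n$ be as in Lemma~\ref{hook}. In $\PP\setminus Q$ we have
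$$\phi(\gamma_{n+1})=S(\psi(\gamma_n))\simeq H(\psi(\gamma_n))\simeq H(\phi(\gamma_n)).$$
By induction $\phi(\gamma_n)\simeq H^n(\phi(\gamma_0))$. The latter loops shrink to $b$, so they are eventually disjoint from $\phi(C_{j-1})$. Thus $\iota(\gamma_n,C_{j-1})=0$ for large $n$, contrary to Lemma~\ref{hook}.
\end{proof}

\section{The pull-back operator for quadratic polynomials}

Let $\HH$ be the group of homeomorphisms of $\C$ which are the identity on $\{|z|\ge3\}$, with the uniform topology. For $c\in\MM$ and $\phi\in\HH$, define
\begin{equation}\label{recursion}
h_0=\phi,\qquad c_n=h_{n-1}(c),\qquad h_n=\sqrt{h_{n-1}\circ f_c-c_n},
\end{equation}
where the branch is chosen so that $h_n(z)/z\to1$ at infinity. Each $h_n$ is a homeomorphism, and
$$h_{n-1}\circ f_c=f_{c_n}\circ h_n .$$
It is holomorphic on $\{|z|>3\}$, a set which $f_c$ maps into itself, and $h_n(0)=0$ for $n\ge1$. The maps $\psi_n=h_n\phi^{-1}$ form a pull-back sequence of $\phi f_c\phi^{-1}$, with $R_n=f_{c_n}$. We write $c_n(c,\phi)$ when the dependence matters.

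\begin{lemma}\label{continuity}
For each $n$, the function $c_n(c,\phi)$ is continuous on $\MM\times\HH$.
\end{lemma}

\begin{proof}
We show by induction that $h_n$ varies continuously, locally uniformly on $\C$. If $h_{n-1}$ does, then so does $h_n^2$, which vanishes only at $0$. Since $\C^*$ is connected, $h_n$ varies continuously up to a global sign. The sign cannot jump, because the mean of $h_n(z)/z$ over $|z|=4$ is $1$.
\end{proof}

If $\phi$ is $K$-quasiconformal, then so is every $h_n$, and the normalization places these maps in a compact family. The next lemma is the usual argument with vanishing Beltrami coefficients; compare \cite{RL,SW}.

\begin{lemma}\label{relax}
Suppose that $f_c$ has a parabolic cycle, and that $\phi\in\HH$ is quasiconformal and is the identity near this cycle. Then $h_n\to\id$ locally uniformly.
\end{lemma}

\begin{proof}
The Beltrami coefficient $\mu_n$ of $h_n$ is the pull-back of that of $\phi$ by $f_c^n$. The Julia set of a quadratic polynomial with a parabolic cycle has zero area \cite{DH0,Ly}. So almost every orbit tends to the cycle or to infinity, and $\mu_n\to0$ almost everywhere. Consequently every limit of $h_n$ is conformal on $\C$. By the normalization it is the identity.
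\end{proof}

A jump in the sequence $c_n$ cannot be removed by changing the normalization.

\begin{lemma}\label{jump}
Suppose that $(c_{n-1},c_n,c_{n+1})\to(c,c,w)$ along a subsequence, where $c\ne0$ and $w^2\ne c^2$. Then Thurston's iteration diverges for $\phi f_c\phi^{-1}$.
\end{lemma}

\begin{proof}
Suppose that $M_{n-1}f_{c_n}M_n^{-1}\to G$ uniformly for some M\"obius maps $M_n$. Then $G$ is rational of degree two, and the pair $M_n(\{0,\infty\})$ converges to its pair of critical points. So there is a relatively compact sequence of M\"obius maps $L_n$ with $L_nM_n(z)=t_nz$. The maps
$$z\mapsto t_{n-1}t_n^{-2}z^2+t_{n-1}c_n$$
stay in a compact family of quadratic rational maps. Hence $\log|t_n|=\frac12\log|t_{n-1}|+O(1)$, and $\log|t_n|$ is bounded. Thus the sequence $M_n$ is relatively compact.

Refine the given subsequence so that $M_{n-2+i}\to E_i$ for $i=0,1,2,3$. Each $E_i$ maps $\{0,\infty\}$ onto the critical set of $G$, and
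$$G=E_0f_cE_1^{-1}=E_1f_cE_2^{-1}=E_2f_wE_3^{-1}.$$
Since $c\neq0$, the only critical value of $G$ that is also a critical point is $E_0(\infty)$. So $E_0,E_1,E_2$ agree at $\infty$, and therefore at $0$. After conjugating by $E_1$, we may write $E_i(z)=s_iz$ for $i=0,1,2$, with $s_1=1$.

Comparing the finite critical values gives $s_0c=c=s_2w$. Hence $s_0=1$ and $G=f_c$. The second expression for $G$ now gives $s_2^2=1$. So $w^2=c^2$, a contradiction.
\end{proof}

\section{Pushing Lemma}

In this section $f=f_c$, $c\in\MM$, and the points $v_j=f^j(c)$, $j\ge0$, are assumed to be distinct. The finite critical values of $f^n$ are $v_0,\dots,v_{n-1}$.

\begin{lemma}[Pushing Lemma]\label{push}
Let $\phi\in\HH$, and let $h_j$ be given by {\rm(\ref{recursion})}. Let $\gamma$ be a path from $c$ to $w$. Let $\tau^t$, $0\le t\le1$, be an isotopy with $\tau^0=\id$, compactly supported in $\{|z|<3\}\setminus\{v_0,\dots,v_{n-1}\}$, such that $\tau^t(v_n)=f^n(\gamma(t))$. Put $\tau=\tau^1$. Then
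$$c_j(c,\phi\tau)=c_j(c,\phi)\quad\text{for } j\le n,\qquad c_{n+1}(c,\phi\tau)=h_n(w).$$
\end{lemma}

\begin{proof}
For $j\le n$ the support of the isotopy contains no critical value of $f^j$. So the isotopy lifts through $f^j$ to a compactly supported isotopy $\tau^t_j$ starting at the identity, and $\tau^t_{j-1}f=f\tau^t_j$. Therefore
$$h_{j-1}\tau^1_{j-1}\,f=f_{c_j}\,h_j\tau^1_j\qquad(1\le j\le n).$$
This shows that the recursion (\ref{recursion}) started at $\phi\tau$ produces the maps $h_j\tau_j^1$, and the same numbers $c_j$, for $j\le n$.

The paths $\tau^t_n(c)$ and $\gamma(t)$ both start at $c$ and both lift $\tau^t(v_n)$. The latter path avoids the critical values of $f^n$, so the two lifts coincide. Hence $c_{n+1}(c,\phi\tau)=h_n\tau^1_n(c)=h_n(w)$.
\end{proof}

If $\gamma$ is smooth and $f^n\circ\gamma$ lies in $\{|z|<3\}\setminus\{v_0,\dots,v_{n-1}\}$, then by isotopy extension such a $\tau^t$ exists. It can be taken smooth and supported in any given neighborhood of $f^n\circ\gamma$.

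The first consequence is the necessary condition announced in \S1. It is not needed for the Main Theorem.

\begin{proposition}\label{necessary}
Suppose that the filled Julia set of $f$ has empty interior, and that $c_n(c,\phi)\to c$ for every $\phi\in\HH$. Then for each $\epsilon>0$ there is a $\delta>0$ such that, for every $n$, the component of $f^{-n}(\{|z-v_n|<\delta\})$ containing $c$ has diameter less than $\epsilon$.
\end{proposition}

\begin{proof}
We first check that $h_n\to\id$ whenever $\phi$ is quasiconformal. Any subsequence has a refinement along which $h_{n-j}\to H_j$ for every $j\ge0$, and then $H_jf^j=f^jH_0$. The $H_j$ are holomorphic on $\{|z|>3\}$, and $|H_j(z)/z|$ is bounded away from $0$ and $\infty$ near infinity, uniformly in $j$. It follows that $H_0$ is holomorphic on the basin of infinity and preserves the Green function. Being tangent to the identity at infinity, $H_0$ is the identity on this basin. The basin is dense, so $H_0=\id$.

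Suppose that the conclusion fails for some $\epsilon$. Then there are arbitrarily large $n$ and smooth paths $\gamma$, from $c$ to a point $w$ with $|w-c|>\epsilon/3$, for which $f^n\circ\gamma$ is arbitrarily small in diameter. We may take $\gamma$ to avoid the finite set $f^{-n}(\{v_0,\dots,v_{n-1}\})$.

Start with $\phi_0=\id$. Given a diffeomorphism $\phi_{k-1}\in\HH$, Lemma~\ref{push} and the first paragraph give $n_k>k$ and a diffeomorphism $\phi_k=\phi_{k-1}\tau$ with
$$|c_{n_k+1}(c,\phi_k)-c|>\epsilon/4 .$$
Here $\phi_k^{\pm1}$ can be made as close as we like to $\phi_{k-1}^{\pm1}$. If the changes decrease fast enough, then $\phi_k$ converges to some $\phi\in\HH$, and by Lemma~\ref{continuity} all these inequalities hold for $\phi$. This contradicts the hypothesis.
\end{proof}

At a parabolic parameter the push can be made small at no cost in dilatation.

\begin{lemma}\label{parapush}
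Suppose that $f$ has a parabolic cycle $O$, and that ${\rm dist}(v_1,O)>\epsilon$. Let $z\in O$. Then there are $K\geq1$ and $w$, with $|w|\le2$ and $|w^2-c^2|>\epsilon$, with the following property. For every neighborhood $B$ of $z$ there are arbitrarily large $n$, and a path and an isotopy as in Lemma~\ref{push}, such that $\tau$ is a $K$-quasiconformal diffeomorphism compactly supported in $B\setminus O$.
\end{lemma}

\begin{proof}
The critical value $c$ lies in a component $W$ of the immediate parabolic basin. Let $p$ be its period. The grand orbit $X$ of $c$ is closed and discrete in $W$, because the Fatou coordinate maps $X\cap W$ into a translate of $\mathbb Z$.

Choose $w\in W\setminus X$ so close to $O$ that $|w^2-c^2|=|f(w)-v_1|>\epsilon$. Join $c$ to $w$ by a smooth path $\gamma$ in $W$ that meets $X$ only at its initial point.

Let $\Omega\subset W$ be an attracting petal which absorbs the compact subsets of $W$, and on which all iterates of $f$ are injective. Choose a multiple $n_0$ of $p$ with $f^{n_0}(\gamma)\subset\Omega$. Let $D\Subset\Omega$ be a neighborhood of $f^{n_0}(\gamma)$ with $D\cap X=\{v_{n_0}\}$. Take a smooth isotopy, compactly supported in $D$, that moves $v_{n_0}$ along $f^{n_0}\circ\gamma$. Let $K$ be the dilatation of its final map.

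For $n\ge n_0$, transport this isotopy by the conformal map $f^{n-n_0}|_D$. The dilatation does not change. The new support lies in $f^{n-n_0}(D)$, which avoids $O$ and contains no $v_i$ with $i\ne n$. As $n\to\infty$ in a suitable residue class modulo $p$, these sets shrink to $z$.
\end{proof}

\section{A parabolic cascade implies divergence}

We use the following standard facts \cite{DH0,Mi3}. A quadratic polynomial has at most one non-repelling cycle in $\C$. Parabolic parameters form a dense subset of $\partial\MM$. For such a parameter $u$, write $O(u)$ for the parabolic cycle and $p(u)$ for the period of the components of its immediate basin. Then $u$ is the root of a hyperbolic component of period $p(u)$. The attracting cycle extends continuously to the closure of this component, with limit $O(u)$ at the root, and its multiplier maps the closure homeomorphically onto the closed unit disk.

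Let $u'$ be the boundary point of this component with multiplier $e^{2\pi i/q}$, $q\ge2$. Then $u'$ is parabolic, and
\begin{equation}\label{satellite}
\#O(u')=p(u),\qquad p(u')=q\,p(u).
\end{equation}
As $q\to\infty$, we have $u'\to u$, and $O(u')\to O(u)$ in the Hausdorff metric.

\begin{lemma}\label{cascade}
Let $\Theta$ be non-decreasing. In every closed disk $\Lambda_0$ centered at a parabolic parameter $u_1$ there is a $c\in\partial\MM$ satisfying the conclusions of part {\rm(2)} of the Main Theorem.
\end{lemma}

\begin{proof}
Fix $0<\epsilon<{\rm dist}(u_1^2+u_1,O(u_1))$, a point $z_1\in O(u_1)$, and a closed disk $B_0\subset\{|z|<3\}$ centered at $z_1$. Put $\phi_0=\id$.

At the start of step $k\ge1$ we have a parabolic parameter $u_k$, a point $z_k\in O(u_k)$, a diffeomorphism $\phi_{k-1}\in\HH$, and closed disks $\Lambda_{k-1}$ and $B_{k-1}$, such that
\begin{itemize}
\item[1.] $u_k\in{\rm int}\,\Lambda_{k-1}$ and $z_k\in{\rm int}\,B_{k-1}$;
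\item[2.] ${\rm dist}(u_k^2+u_k,O(u_k))>\epsilon$;
\item[3.] the support of $\phi_{k-1}$ is disjoint from $O(u_k)\cup B_{k-1}$.
\end{itemize}

Let $K_k$ and $w_k$ be given by Lemma~\ref{parapush} for $u_k$ and $z_k$. By Lemma~\ref{relax}, the maps $h_n$ of the pair $(u_k,\phi_{k-1})$ tend to the identity. Lemmas~\ref{push} and \ref{parapush} therefore give $n_k>k$ and a $K_k$-quasiconformal diffeomorphism $\tau_k$, with compact support $S_k\subset B_{k-1}\setminus O(u_k)$, that satisfy the next two conditions. First,
\begin{equation}\label{area}
\big(K_k+\Theta(K_k)\big)\,{\rm area}(S_k)\le2^{-k}.
\end{equation}
Second, putting $\phi_k=\phi_{k-1}\tau_k$, the pair $(c,\phi)=(u_k,\phi_k)$ satisfies
\begin{equation}\label{three}
|c_{n_k-1}-u_k|<\tfrac1k,\qquad |c_{n_k}-u_k|<\tfrac1k,\qquad |c_{n_k+1}-w_k|<\tfrac1k .
\end{equation}

Choose closed disks $\Lambda_k\subset\Lambda_{k-1}$ centered at $u_k$, and $B_k\subset B_{k-1}\setminus S_k$ centered at $z_k$, both of radius less than $1/k$. Take them so small that
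\begin{itemize}
\item[(a)] (\ref{three}) holds for every $c\in\Lambda_k\cap\MM$ and every $\phi\in\HH$ that agrees with $\phi_k$ outside $B_k$;
\item[(b)] for $c\in\Lambda_k$, all cycles of $f_c$ in $\C$ of period less than $\#O(u_k)$ are repelling.
\end{itemize}
Condition (a) can be met by Lemma~\ref{continuity}, since such a $\phi$ differs from $\phi_k$ by at most the diameter of $B_k$. Condition (b) is open and holds at $u_k$.

Now let $u_{k+1}=u_k'$ as in (\ref{satellite}), and let $z_{k+1}$ be a point of $O(u_{k+1})$ nearest to $z_k$. The support of $\phi_k$ is compact and avoids $O(u_k)\cup B_k$. So conditions 1--3 hold at step $k+1$ if $q$ is large. This completes the induction.

Let $\bigcap\Lambda_k=\{c\}$ and $\bigcap B_k=\{z_\infty\}$. Then $c=\lim u_k$ lies in $\partial\MM$, and in particular $c\ne0$. By (\ref{satellite}) we have $\#O(u_k)\to\infty$, so (b) shows that all cycles of $f_c$ in $\C$ are repelling.

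The sets $S_k$ are pairwise disjoint, avoid $z_\infty$, and converge to it. Define $\phi=\tau_k$ on $S_k$ and $\phi=\id$ elsewhere. Then $\phi\in\HH$. It is the identity outside $B_0$ and a diffeomorphism off $z_\infty$. By (\ref{area}), $\Theta(K_\phi)$ is integrable on $B_0$. Also
$$\int_{S_k}\|D\tau_k\|^2\le K_k\,{\rm area}(S_k)\le2^{-k}.$$
So the $\phi_k$ are bounded in $W^{1,2}_{\rm loc}$, and their uniform limit $\phi$ belongs to this space.

Finally, $\phi$ agrees with $\phi_k$ outside $B_k$. By (a), the pair $(c,\phi)$ satisfies (\ref{three}) for every $k$. Pass to a subsequence with $w_k\to w$. Then
$$(c_{n_k-1},c_{n_k},c_{n_k+1})\to(c,c,w),\qquad |w^2-c^2|\ge\epsilon .$$
By Lemma~\ref{jump}, Thurston's iteration diverges for $\phi f_c\phi^{-1}$.
\end{proof}

Lemmas~\ref{stationary}, \ref{unobstructed} and \ref{notrealizable} prove part (1) of the Main Theorem, and Lemma~\ref{cascade} proves part (2).

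\end{document}
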